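\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact lowest-Landau-level solutions with arbitrarily many precessing vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lowest Landau Level (LLL) equation for weakly interacting Bose-Einstein condensates in a two-dimensional harmonic trap has known exact solutions in which one vortex precesses. We prove a nonlinear superposition principle for them: any number of these solutions, with masses and orbit radii taken from a dense set, can be assembled into an exact solution of finite mass. Each vortex precesses inside its own droplet at its own frequency, while the droplets form a slowly rotating cluster whose shape solves a disc packing problem. The trajectories obey an explicit formula with an error that is uniformly small for all times. We also determine all finite-mass solutions that keep a finite number of zeros, and find that the one-vortex solutions are the only ones with a time-dependent density.
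\end{abstract}

\maketitle

The motion of quantized vortices in trapped Bose-Einstein condensates is usually studied numerically or through approximate equations for the vortex positions (see \cite{fetter} for a review). An exception is the work of Biasi, Bizo\'n, Craps and Evnin \cite{BBCE}, who solved the Lowest Landau Level (LLL) equation exactly for the precession of one vortex and proposed multi-vortex dynamics as the next goal. G\'erard, Germain and Thomann \cite{GGT} then proved that these solutions are stable, classified the stationary waves with finitely many zeros, and constructed others with infinitely many. Rotating multi-vortex patterns have also been obtained by bifurcation from single modes \cite{GP}. In all of these LLL solutions the condensate moves as a rigid body. In this article, we construct exact solutions in which an arbitrary number of vortices precess about different centers, with different frequencies and with orbits of arbitrary radius. To our knowledge, they are the first finite-mass solutions of the LLL equation for which a non-rigid vortex motion is controlled for all times. We also show that the polynomial ansatz of \cite{BBCE} has no extension to several vortices, which explains why a different method is needed.

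The starting point is the Gross-Pitaevskii equation
\begin{equation}\label{GPE}
i\del_t\Psi=\tfrac12\left(-\del_x^2-\del_y^2+x^2+y^2\right)\Psi+g|\Psi|^2\Psi .
\end{equation}
Put $z=x+iy$. The LLL space $\cF$ consists of the square-integrable functions $f(z)e^{-|z|^2/2}$ with $f$ entire. It has the orthonormal basis $\chi_n=z^ne^{-|z|^2/2}/\sqrt{\pi n!}$, and the orthogonal projector $\Pi$ onto it has the kernel $\pi^{-1}e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2}$, of modulus $\pi^{-1}e^{-|z-\zeta|^2/2}$. For small $g$ and data in $\cF$, time-averaging reduces (\ref{GPE}) to an equation for $\psi=e^{it}\Psi(t,e^{it}z)$, the wavefunction in the critically rotating frame \cite{GHT,BBCE}. With an overdot denoting the derivative in the slow time $\tau=gt/8\pi$, this LLL equation is
\begin{equation}\label{LLL}
i\dot\psi=\cN(\psi)\equiv8\pi\,\Pi(|\psi|^2\psi).
\end{equation}
Its mode couplings are
\begin{equation}\label{modes}
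8\pi\,\Pi(\bar\chi_j\chi_k\chi_l)=\frac{4\,(k+l)!}{2^{k+l}\sqrt{n!\,j!\,k!\,l!}}\,\chi_n,\qquad n=k+l-j,
\end{equation}
with zero on the right if $n<0$. Every initial condition in $\cF$ gives a unique global solution, smooth in $\tau$ with values in $\cF$ \cite{nier,GGT}. Vortices are the zeros of $\psi$. We leave the mass $N=\int|\psi|^2$ free, since the scaling $\psi\to c\,\psi(c^2\tau)$ with $c>0$ can always restore $N=1$.

Let $a^\dagger$ and $a$ act on $f$ as multiplication by $z$ and as $\del_z$, and let $\Lambda=a^\dagger a$, so that $\Lambda\chi_n=n\chi_n$. Equation (\ref{LLL}) is invariant under phase shifts, rotations $R_\beta=e^{i\beta\Lambda}$ and magnetic translations $T_q=e^{\bar qa^\dagger-qa}$, which act as
\begin{equation}
R_\beta\psi(z)=\psi(e^{i\beta}z),\qquad T_q\psi(z)=\psi(z-q)\,e^{(\bar qz-q\bar z)/2}.
\end{equation}
The unitary maps $\Gamma=e^{i\gamma}T_qR_\beta$ form a four-dimensional group, with generators $Y_1=i$, $Y_2=i\Lambda$, $Y_3=a^\dagger-a$ and $Y_4=i(a^\dagger+a)$.

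We write the solutions of \cite{BBCE} as follows. With $s=\sin\theta$ and $c=\cos\theta$, the function $\varphi_\theta=T_{-sc}(s\chi_0+c\chi_1)$ satisfies
\begin{equation}\label{stat}
\cN(\varphi_\theta)+\Lambda\varphi_\theta=\sigma\varphi_\theta,\qquad\sigma=4-\cos^4\theta .
\end{equation}
Indeed, (\ref{modes}) gives $\cN(s\chi_0+c\chi_1)=4s\chi_0+c(4s^2+2c^2)\chi_1+\sqrt2\,sc^2\chi_2$, and adding $(a^\dagger-sc)(a-sc)(s\chi_0+c\chi_1)$ produces $\sigma(s\chi_0+c\chi_1)$. Hence
\begin{equation}\label{one}
\psi=\sqrt m\,e^{-im\sigma\tau}R_{m\tau}\varphi_\theta
\end{equation}
solves (\ref{LLL}). We call it a droplet. It has mass $m$, and its center of mass is at the origin, $\int\bar\varphi_\theta\,a\varphi_\theta=0$. For $0<\theta<\pi/2$ its only vortex moves clockwise with frequency $m$ on a circle of radius $r(\theta)=(1+\cos^2\theta)\tan\theta$, and this radius takes all positive values. The endpoints are $\varphi_0=\chi_1$ and $\varphi_{\pi/2}=\chi_0$. Up to symmetries, (\ref{one}) covers all solutions in which $f$ is a polynomial of degree at most one times $e^{pz}$.

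We now turn to superpositions of $K\geq2$ droplets. Choose $\lambda\in(0,1)$ and integers $1\leq l_j\leq m_j$ for $j=1,\dots,K$, and define $\theta_j\in(0,\pi/2)$ and $U_j$ by
\begin{equation}\label{Uj}
\cos^4\theta_j=\frac{l_j-\lambda}{m_j},\qquad U_j(\tau)=\sqrt{m_j}\,e^{-i(4m_j-l_j)\tau}R_{m_j\tau}\varphi_{\theta_j}.
\end{equation}
Then $U_j$ is $2\pi$-periodic and $e^{-i\lambda\tau}U_j$ is a droplet of mass $m_j$. By taking the integers large and rescaling, one can approximate in this way any $K$ prescribed masses and orbit radii, whatever the value of $\lambda$. The cluster of droplets will rotate with a small angular velocity $\Omega>0$. We set $\delta=\frac12\min(\lambda,1-\lambda)$ and require
\begin{equation}\label{nonres}
|k+\lambda-\Omega n|\geq n^{-2}\qquad\text{for all integers $k$ and all integers $n>\delta/\Omega$}.
\end{equation}
This excludes very few values: the $\Omega\in(0,\epsilon)$ that violate (\ref{nonres}) have measure at most $\sum_{n>\delta/\epsilon}2(n\epsilon+2)n^{-3}=O(\epsilon^2)$. Finally, we introduce the length
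\begin{equation}
L=\sqrt{2\ln(1/\Omega)} .
\end{equation}
Our main result is the following.

\medskip
{\it Let $\lambda$ lie outside a fixed countable subset of $(0,1)$, and let $K$, $m_j$ and $l_j$ be arbitrary as above. For every sufficiently small $\Omega$ obeying (\ref{nonres}), the LLL equation has an exact finite-mass solution
\begin{equation}\label{form}
\psi(\tau)=e^{-i\lambda\tau}R_{\Omega\tau}U(\tau),\qquad U(\tau+2\pi)=U(\tau),
\end{equation}
such that, for suitable constants $\gamma_j$, $\beta_j$ and $q_j$,
\begin{equation}\label{close}
\sup_\tau\Big\|U(\tau)-\sum_{j=1}^Ke^{i\gamma_j}T_{q_j}R_{\beta_j}U_j(\tau)\Big\|_{L^2\cap L^\infty}\leq\Omega^{2/3-o(1)} .
\end{equation}
As $\Omega\to0$, the configuration $(q_1,\dots,q_K)/L$ approaches the set of minimizers of the packing problem
\begin{equation}\label{pack}
\mu=\min\Big\{\sum_jm_j|x_j|^2:\ x_j\in\mathbb C,\ |x_i-x_j|\geq1\ \text{for}\ i\neq j\Big\}.
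\end{equation}
For fixed $\rho>r(\theta_j)$ and small $\Omega$, the disc of radius $\rho$ about $e^{-i\Omega\tau}q_j$ contains exactly one vortex at every time. Uniformly in $\tau\in\mathbb R$, its position is}
\begin{equation}\label{traj}
z_j(\tau)=e^{-i\Omega\tau}\left[q_j-r(\theta_j)\,e^{-i(m_j\tau+\beta_j)}\right]+O\big(\Omega^{2/3-o(1)}\big).
\end{equation}
\medskip

Here and below, $o(1)$ refers to $\Omega\to0$, and constants may depend on $\lambda$, $m_j$ and $l_j$ but not on $\Omega$. Substituting (\ref{form}) into (\ref{LLL}), we have to find a periodic solution of
\begin{equation}\label{DU}
DU=\cN(U),\qquad D=D_0-\Omega\Lambda,\qquad D_0=i\del_\tau+\lambda ,
\end{equation}
knowing that $D_0U_j=\cN(U_j)$. We shall first show that a single droplet has no periodic perturbations other than its symmetries. We then control the small denominators in $D^{-1}$, solve (\ref{DU}) up to $4K$ residual terms, and remove these terms by a finite-dimensional minimization.

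To begin with a single droplet, replace $\varphi_\theta$ in (\ref{one}) by $\varphi_\theta+h(t')$, where $t'=m\tau$. To first order,
\begin{equation}\label{lin}
i\del_{t'}h=Hh+B\bar h,\qquad Hh=(\Lambda-\sigma)h+16\pi\,\Pi(|\varphi_\theta|^2h),\qquad B_{nk}=8\pi\!\int\varphi_\theta^2\,\bar\chi_n\bar\chi_k ,
\end{equation}
where we identify $h$ with its sequence of coefficients in the basis $\chi_n$, and $\bar h$ is the conjugate sequence. Since $\varphi_\theta$ has real coefficients, $H$ and $B$ are real symmetric matrices. Time-independent solutions have their real part in $\ker(H+B)$ and their imaginary part in $\ker(H-B)$. For $\nu>0$, solutions $h=\xi e^{-i\nu t'}+\bar\eta e^{i\nu t'}$ correspond to vectors $(\xi,\eta)$ in the kernel of
\begin{equation}
M(\nu)=\begin{pmatrix}H-\nu&B\\B&H+\nu\end{pmatrix}.
\end{equation}
The symmetries supply $\varphi_\theta,\Lambda\varphi_\theta\in\ker(H-B)$, which are independent for $0<\theta<\pi/2$, and $(a^\dagger\varphi_\theta,-a\varphi_\theta)\in\ker M(1)$. We claim that, for all but countably many $\theta\in(0,\pi/2)$,
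\begin{equation}\label{nondeg}
\ker(H+B)=0,\quad\dim\ker(H-B)=2,\quad\dim\ker M(1)=1,\quad\ker M(\nu)=0\ \ \text{for rational }\nu>0,\ \nu\neq1 .
\end{equation}

Each of these operators is self-adjoint with compact resolvent, and it depends on $\theta\in\mathbb R$ through a bounded real-analytic term. Such a family has a complete set of orthonormal eigenvectors and eigenvalues that are real-analytic in $\theta$ (Theorem VII.3.9 of \cite{kato}). Outside a countable set of $\theta$, the dimension of the kernel is therefore the number of eigenvalues that vanish identically. This number cannot exceed the dimension of the kernel at any one value of $\theta$, so we can test it at the two endpoints, where $H$ is diagonal (see also \cite{GGT}). From (\ref{modes}), the nonzero entries are
\begin{align}
\theta=\pi/2:&\qquad H_{nn}=n-4+2^{3-n},&&B_{00}=4,\label{end0}\\
\theta=0:&\qquad H_{nn}=n-3+(n+1)2^{2-n},&&B_{11}=2,\quad B_{02}=B_{20}=\sqrt2 .\label{end1}
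\end{align}
In case (\ref{end0}), the block $(\xi_0,\eta_0)$ of $M(\nu)$ has determinant $-\nu^2$. The positive $\nu$ with a nontrivial kernel are thus $\nu=1$, which is simple, and $n-4+2^{3-n}$ with $n\geq4$. In case (\ref{end1}), the blocks $(\xi_1,\eta_1)$, $(\xi_0,\eta_2)$ and $(\xi_2,\eta_0)$ have determinants $-\nu^2$, $-\nu(\nu+1)$ and $-\nu(\nu-1)$. The positive $\nu$ with a nontrivial kernel are now $1$, $2$, $9/4$ and $n-3+(n+1)2^{2-n}$ with $n\geq5$. The two lists share only $\nu=1$. Indeed, the only entry of the first list with integer part $2$ is $17/8$, while the entries with integer part $n-3\geq2$ have fractional part $2^{2-n}$ in the first list and, for $n\geq5$, $(n+1)2^{2-n}$ in the second. This proves the last two statements in (\ref{nondeg}). The second statement follows because $H-B$ has a two-dimensional kernel in case (\ref{end1}).

For the first statement, suppose that $H+B$ has a continuous family of unit null vectors $\xi(\theta)$. By (\ref{end1}), $\xi(0)$ is proportional to $\sqrt2\chi_0-\chi_2$. Equation (\ref{stat}) and its $\theta$-derivative give
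\begin{equation}
(H+B)\varphi_\theta=2(\sigma-\Lambda)\varphi_\theta,\qquad(H+B)\del_\theta\varphi_\theta=4\sin\theta\cos^3\theta\,\varphi_\theta .
\end{equation}
Hence $\xi(\theta)$ is orthogonal to $(\Lambda-1)\varphi_\theta$ for $0<\theta<\pi/2$. Since $\varphi_\theta=\chi_1+\theta(2\chi_0-\sqrt2\chi_2)+O(\theta^2)$, dividing by $\theta$ and letting $\theta\to0$ makes $\sqrt2\chi_0-\chi_2$ orthogonal to $2\chi_0+\sqrt2\chi_2$, which is false. This completes the proof of (\ref{nondeg}).

We discard the countably many $\lambda$ for which some pair of integers $(m,l)$ in (\ref{Uj}) gives an exceptional $\theta$. Let $\cN'$ be the real-linear differential of $\cN$, and let $v$ be a $2\pi$-periodic solution of $D_0v=\cN'(U_j)v$. Writing $v=e^{-i(4m_j-l_j)\tau}R_{m_j\tau}h(m_j\tau)$, we obtain a solution $h$ of (\ref{lin}) with period $2\pi m_j$. Its Fourier frequencies are rational, and (\ref{nondeg}) leaves only a real four-dimensional space of such $h$. Therefore
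\begin{equation}\label{kernel}
\ker\big(D_0-\cN'(U_j)\big)=\operatorname{span}_{\mathbb R}\{Y_\alpha U_j\}_{\alpha=1}^4 ,
\end{equation}
and these four functions are linearly independent.

We next deal with small denominators. The operator $D$ multiplies $e^{-ik\tau}\chi_n$ by $k+\lambda-\Omega n$, which can be arbitrarily small when $n>\delta/\Omega$. The key point is that such modes live far from the origin, where a cubic term decays three times as fast as each of its factors. Let $w(z)=1+\sqrt\Omega\,|z|^2$ with $\Omega\leq1$. For integer $p\geq0$, let $X_p$ be the space of $2\pi$-periodic $\cF$-valued functions with finite norm
\begin{equation}
\|v\|_p^2=\int_0^{2\pi}\frac{d\tau}{2\pi}\int w^{2p}\left(|v|^2+|\dot v|^2\right)dx\,dy\ \asymp\ \sum_{k,n}(1+k^2)\big(1+\sqrt\Omega\,n\big)^{2p}|v_{kn}|^2 .
\end{equation}
Here $v_{kn}$ are the coefficients of $e^{-ik\tau}\chi_n$. The equivalence is uniform in $\Omega$ because $\int|z|^{2j}|\chi_n|^2=(n+j)!/n!$. The space $X_0$ does not depend on $\Omega$. We also use the real inner product $\langle u,v\rangle=\Re\int_0^{2\pi}\frac{d\tau}{2\pi}\int\bar uv\,dx\,dy$.

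The Gaussian bound on the kernel of $\Pi$ and the inequality $w(z)\leq2w(\zeta)(1+|z-\zeta|^2)$ show that $\Pi$ is bounded from $L^2$ with weight $w^p$ to both $L^2$ and $L^\infty$ with that weight, uniformly in $\Omega$. Together with the embedding $H^1\subset L^\infty$ in $\tau$, this gives
\begin{equation}\label{tri}
\sup_{\tau,z}w^p|v|\leq C\|v\|_p,\qquad\|\Pi(v_1\bar v_2v_3)\|_{p_1+p_2+p_3}\leq C\|v_1\|_{p_1}\|v_2\|_{p_2}\|v_3\|_{p_3}.
\end{equation}
In particular, $\cN$ maps $X_2$ to $X_6$. Now let $G=D^{-1}$ and $G_0=D_0^{-1}$. The multiplier of $G_0$ is at most $1/(2\delta)$ in modulus. For $n\leq\delta/\Omega$, that of $G$ is at most $1/\delta$, and the two differ by at most $C\Omega n$. For $n>\delta/\Omega$, condition (\ref{nonres}) bounds the multiplier of $G$ by $n^2\leq\delta^{-2}(\sqrt\Omega\,n)^4\leq\delta^{-4}\Omega(\sqrt\Omega\,n)^6$. Consequently
\begin{equation}\label{G}
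\|G\|_{X_6\to X_2}\leq C,\qquad\|G-G_0\|_{X_6\to X_0}\leq C\sqrt\Omega .
\end{equation}

We can now put the droplets together. Let $\cD$ be the compact set of all $(\Gamma_1,\dots,\Gamma_K)$, $\Gamma_j=e^{i\gamma_j}T_{q_j}R_{\beta_j}$, for which
\begin{equation}
|q_j|\leq(1+\sqrt\mu)L,\qquad d\equiv\min_{i\neq j}|q_i-q_j|\geq0.9\,L .
\end{equation}
All estimates below are uniform on $\cD$. Define
\begin{equation}
u_j=\Gamma_jU_j,\qquad u=\sum_ju_j,\qquad e_{j\alpha}=\Gamma_jY_\alpha U_j .
\end{equation}
For every $\epsilon>0$, the functions $u_j$, $e_{j\alpha}$, $L^{-2}\Lambda u_j$ and their $\tau$-derivatives are bounded by $C_\epsilon e^{-(1-\epsilon)|z-q_j|^2/2}$. Since $w(z)\leq C(1+|z-q_j|^2)$ on $\cD$, they are bounded in each $X_p$. Products of Gaussians are estimated with the identity
\begin{equation}\label{gauss}
\sum_{b=1}^n|z-y_b|^2=n\Big|z-\frac1n\sum_by_b\Big|^2+\frac1n\sum_{b<b'}|y_b-y_{b'}|^2 .
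\end{equation}
The residual of $u$ in (\ref{DU}) is $E=\cN(u)-Du=\cN(u)-\sum_j\cN(u_j)+\Omega\Lambda u$. In every cubic term that survives, at least two of the three pairs of centers are distinct, and (\ref{gauss}) gives a factor $e^{-(1-\epsilon)d^2/3}$. Using $e^{-L^2/2}=\Omega$, we find
\begin{equation}\label{E}
\|E\|_6\leq\Omega^{\frac23(d/L)^2-o(1)}+C\Omega L^2\leq\Omega^{0.54-o(1)} .
\end{equation}

Let $\cP_jv=\sum_\alpha\langle e_{j\alpha},v\rangle e_{j\alpha}$ and $\cP=\sum_j\cP_j$. In place of (\ref{DU}), we first solve
\begin{equation}\label{mod}
\cN(u+v)-D(u+v)=\cP v .
\end{equation}
With $V=\cN'(u)-\cP$ and $\cR(v)=\cN(u+v)-\cN(u)-\cN'(u)v$, this is equivalent to
\begin{equation}\label{fix}
(1-GV)v=G\big[E+\cR(v)\big].
\end{equation}
By (\ref{tri}), $V$ is uniformly bounded from $X_0$ to $X_6$. The products $u_iu_j$ and $u_i\bar u_j$ with $i\neq j$ tend to zero uniformly, as do their $\tau$-derivatives. Combining this with (\ref{G}), we obtain, in the operator norm of $X_0$,
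\begin{equation}
GV=\sum_j\cK_j+o(1),\qquad\cK_j=G_0\big(\cN'(u_j)-\cP_j\big)=\Gamma_j\cK_j^0\Gamma_j^{-1},
\end{equation}
where $\cK_j^0$ is the fixed operator obtained for $\Gamma_j=1$. It is compact on $X_0$, since $\cN'(U_j)-\cP_j$ produces functions that decay in $z$, and $G_0$ gains one $\tau$-derivative.

The operator $1-\cK_j^0$ is injective. Indeed, let $(D_0-\cN'(U_j)+\cP_j)v=0$, with $\Gamma_j=1$. As $D_0-\cN'(U_j)$ is symmetric for $\langle\cdot,\cdot\rangle$, pairing with the four null vectors $e_{j\alpha}$ shows that $\langle e_{j\alpha},v\rangle=0$ for all $\alpha$. Then $v$ belongs to the kernel (\ref{kernel}) and is orthogonal to it, so $v=0$. By the Fredholm alternative, $1-\cK_j^0$ is invertible. Moreover, for $i\neq j$ the unitary operator $\Gamma_i^{-1}\Gamma_j$ tends weakly to zero as $|q_i-q_j|\to\infty$. Placed between the compact operators $\cK_i^0$ and $\cK_j^0$, it tends to zero in norm, and thus $\cK_i\cK_j=o(1)$. It follows that
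\begin{equation}
1-GV=(1-\cK_1)\cdots(1-\cK_K)+o(1)
\end{equation}
has a uniformly bounded inverse on $X_0$. The same holds on $X_2$, because $(1-GV)^{-1}=1+GV(1-GV)^{-1}$ and $GV$ is uniformly bounded from $X_0$ to $X_2$. Finally, (\ref{tri}) gives $\|\cR(v)-\cR(\tilde v)\|_6\leq C(\|v\|_2+\|\tilde v\|_2)\|v-\tilde v\|_2$ on the unit ball of $X_2$. The contraction principle therefore yields a unique small solution of (\ref{fix}). It depends smoothly on $\Gamma_1,\dots,\Gamma_K$ and satisfies
\begin{equation}\label{v}
\|v\|_2\leq C\|E\|_6 .
\end{equation}

It remains to choose the $\Gamma_j$ so that all the numbers $c_{j\alpha}=\langle e_{j\alpha},v\rangle$ vanish. For this purpose, consider
\begin{equation}
\cA(U)=4\pi\int_0^{2\pi}\frac{d\tau}{2\pi}\int|U|^4dx\,dy-\langle U,DU\rangle,\qquad\Phi=\cA(u+v)-\sum_{j,\alpha}c_{j\alpha}^2 .
\end{equation}
The functional $\cA$ is smooth on $X_2$, with differential $2\langle\cN(U)-DU,\cdot\,\rangle$. Its second differential is bounded on bounded sets, uniformly in $\Omega$. Differentiate $\Phi$ along the curve $\Gamma_j\exp(\epsilon Y_{\alpha'})$ at $\epsilon=0$. By (\ref{mod}), the terms containing the derivative of $v$ cancel, and one is left with
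\begin{equation}
\frac12\frac{d\Phi}{d\epsilon}=\sum_{i,\alpha}c_{i\alpha}\langle e_{i\alpha},e_{j\alpha'}\rangle-\sum_\alpha c_{j\alpha}\langle\Gamma_jY_{\alpha'}Y_\alpha U_j,v\rangle .
\end{equation}
The $4K\times4K$ matrix multiplying the $c_{i\alpha}$ differs by $o(1)$ from a fixed invertible block-diagonal Gram matrix. Hence all $c_{j\alpha}$ vanish at any interior critical point of $\Phi$, and $U=u+v$ is then an exact solution of (\ref{DU}).

To find such a point, we expand $\Phi$ up to errors $o(\Omega)$. By (\ref{E}) and (\ref{v}), $\Phi=\cA(u)+O(\|E\|_6^2)=\cA(u)+o(\Omega)$. A quartic term in $\cA(u)$ that involves three or more droplets has at least five distinct pairs of centers out of six. By (\ref{gauss}) it is at most $\Omega^{\frac54(d/L)^2-o(1)}$, which is $o(\Omega)$ because $\frac54(0.9)^2>1$. Since each $U_j$ is centered at the origin, $\langle u,\Lambda u\rangle=\sum_jm_j|q_j|^2+\mathrm{const}+o(1)$. Using $D_0u_j=\cN(u_j)$ in the remaining terms, we arrive at
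\begin{equation}\label{Phi}
\Phi=\Phi_0+\Omega\sum_jm_j|q_j|^2+\sum_{i<j}I_{ij}+o(\Omega),
\end{equation}
where $\Phi_0$ is independent of the $\Gamma_j$, and $I_{ij}$ is the average over $\tau$ of
\begin{equation}\label{I}
16\pi\!\int|u_i|^2|u_j|^2+\Re\!\int\big[\bar u_i\,\cN(u_j)+\bar u_j\,\cN(u_i)\big]+8\pi\Re\!\int\bar u_i^2u_j^2 .
\end{equation}

The sign of (\ref{I}) is decisive. At each instant, $u_j=T_{y_j}(A_j\chi_0+B_j\chi_1)$, where $|y_j-q_j|\leq1/2$, the coefficient $A_j$ is bounded, and $|B_j|^2=m_j\cos^2\theta_j>0$. Let $b=|y_i-y_j|$. The first term in (\ref{I}) is a Gaussian integral concentrated at the midpoint of $y_i$ and $y_j$, and it equals
\begin{equation}
\tfrac12|B_iB_j|^2\,b^4e^{-b^2/2}\big[1+O(1/b)\big].
\end{equation}
For the other two terms we use $|\int\bar\chi_nT_y\chi_k|\leq C_{nk}(1+|y|)^{n+k}e^{-|y|^2/2}$. Since $\cN(u_j)$ is the translate by $y_j$ of a combination of $\chi_0$, $\chi_1$ and $\chi_2$, the second term is $O(b^3e^{-b^2/2})$. In the variable $\sqrt2z$, the function $u_j^2$ is the translate by $\sqrt2y_j$ of a combination of the same three modes, so the third term is $O(b^4e^{-b^2})$. The first term dominates. Distant droplets thus repel each other whatever their phases, and $I_{ij}=\exp[-|q_i-q_j|^2/2+O(L)]$. In terms of $x_j=q_j/L$, equation (\ref{Phi}) becomes
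\begin{equation}\label{W}
\frac{\Phi-\Phi_0}{\Omega L^2}=\sum_jm_j|x_j|^2+\sum_{i<j}\exp\Big[\frac{L^2}2\big(1-|x_i-x_j|^2\big)+O(L)\Big]+o(1).
\end{equation}

Now minimize $\Phi$ over $\cD$. Testing (\ref{W}) on a minimizer of (\ref{pack}) dilated by $1+\epsilon$, for arbitrarily small $\epsilon>0$, shows that the minimum of (\ref{W}) is at most $\mu+o(1)$. Every limit point of the minimizing configurations as $\Omega\to0$ must then satisfy $|x_i-x_j|\geq1$ and $\sum_jm_j|x_j|^2\leq\mu$, so it solves (\ref{pack}). In particular it has $|x_j|\leq\sqrt\mu$. For small $\Omega$ the minimum of $\Phi$ is therefore attained in the interior of $\cD$, and we have an exact solution. At this minimum $d/L\geq1-o(1)$, so (\ref{E}), (\ref{v}) and (\ref{tri}) give (\ref{close}). On a fixed disc about the origin, $\Gamma_j^{-1}U$ then differs from $U_j$ by at most $\Omega^{2/3-o(1)}$, because the other droplets contribute only $\Omega^{1-o(1)}$. The function $U_j$ has a single simple zero, at $-r(\theta_j)e^{-im_j\tau}$. Rouch\'e's theorem applied to the entire factors gives (\ref{traj}), and the proof is complete.

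One may ask whether a simpler multi-vortex solution could be found by raising the degree of the polynomial in the ansatz of \cite{BBCE}, or by any other ansatz with finitely many zeros. Our second result rules this out.

\medskip
{\it Suppose that a nonzero finite-mass solution of (\ref{LLL}) has finitely many zeros at each of uncountably many times. Then, up to symmetries, it is either a solution (\ref{one}) or a single-mode solution proportional to $\chi_n$.}
\medskip

To see this, write $\psi=fe^{-|z|^2/2}$. Since $|f|\leq Ce^{|z|^2/2}$, Hadamard's theorem gives $f=Pe^Q$ at the times in question, with $P$ a polynomial and $Q=\kappa z^2+pz$. Finite mass requires $|\kappa|<1/2$. Let $\cT$ be an uncountable set of such times on which $P$ has a fixed degree $n$. All but countably many $\tau_0\in\cT$ are limits of other points $\tau_k\in\cT$. Along such a sequence the $n$ zeros converge by Hurwitz's theorem, and hence so do the coefficients of $P$ and $Q$. The differential $(P_1,Q_1)\mapsto(P_1+PQ_1)e^Q$ of the parametrization is injective, because $\deg P_1\leq n$ and $Q_1(0)=0$. Since $f$ is differentiable in $\tau$, the difference quotients of $P$ and $Q$ along $\tau_k$ converge as well. Denoting their limits by $\dot P$ and $\dot Q$, we have at $\tau_0$
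\begin{equation}\label{tangent}
i(\dot P+P\dot Q)\,e^Q=8\int e^{z\bar\zeta-2|\zeta|^2}f(\zeta)^2\,\overline{f(\zeta)}\,d^2\zeta .
\end{equation}
The right-hand side is not identically zero, as $\int\bar\psi\,\cN(\psi)>0$. It is a Gaussian integral, equal to a polynomial times the exponential of a quadratic with leading term $\kappa z^2/(2-4|\kappa|^2)$. Comparing with the left-hand side and using $|\kappa|<1/2$, we get $\kappa=0$.

Remove from $\cT$ the countably many times at which this argument does not apply, and repeat it with $Q=pz$. A fixed magnetic translation arranges that $p(\tau_0)=0$, so that $f=\sum_jf_jz^j$ is a polynomial at $\tau_0$. By (\ref{modes}), equation (\ref{tangent}) then reads
\begin{equation}\label{poly}
i(\dot P+\dot p\,zP)=4\pi\sum_{j\leq k+l}\frac{(k+l)!}{2^{k+l}(k+l-j)!}\,\bar f_jf_kf_l\,z^{k+l-j}.
\end{equation}
If $f$ vanishes to order $n_0$ at the origin, the right-hand side has degree exactly $2n-n_0$, while the left-hand side has degree at most $n+1$. Hence $n_0\geq n-1$. Undoing the translation and removing another countable set, we conclude that $f$ has a zero of order at least $n-1$ at $z=\bar p$ throughout $\cT$.

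For $n\leq1$ the solution is of the form (\ref{one}) by uniqueness. For $n\geq2$, take a limit point $\tau_0\in\cT$ once more, with $p(\tau_0)=0$. Then $f=f_{n-1}z^{n-1}+f_nz^n$ at $\tau_0$. As the multiple zero follows $\bar p$, the coefficient of $z^{n-2}$ in $\dot f$ is $-(n-1)f_{n-1}\dot{\bar p}$. The coefficients of $z^{n+1}$ and $z^{n-2}$ in (\ref{poly}) now give
\begin{equation}
i\dot p=\frac{4\pi\,(2n)!}{4^n(n+1)!}\,\bar f_{n-1}f_n,\qquad-i(n-1)f_{n-1}\dot{\bar p}=\frac{4\pi\,(2n-2)!}{4^{n-1}(n-2)!}\,f_{n-1}^2\bar f_n .
\end{equation}
Eliminating $\dot p$ leaves $\frac{2n-1}{2n+2}f_{n-1}^2\bar f_n=f_{n-1}^2\bar f_n$, which forces $f_{n-1}=0$. Thus $\psi(\tau_0)$ is a multiple of a translate of $\chi_n$, and it evolves only by a phase. This proves the claim.

We add some comments on the motion described by (\ref{traj}). In the critically rotating frame, each vortex moves on an epicycle. It circles the center of its droplet with frequency $m_j$, while that center drifts around the trap with frequency $\Omega$. The lab-frame position is $e^{it}z_j(gt/8\pi)$. The motion is not rigid: vortices in droplets of different mass precess at different rates, and their mutual distance oscillates by an amount of order one. The shape of the cluster results from a balance between the repulsion (\ref{I}) and the weak confinement that is left in a frame rotating slightly below the trap frequency. Since the repulsion is Gaussian, the droplets behave as hard discs of diameter $L$, which grows only as $\sqrt{\ln(1/\Omega)}$. Three droplets form an equilateral triangle for any masses, and for equal masses (\ref{pack}) is the penny-packing problem of Graham and Sloane \cite{GS}. By our second result, the wavefunction also has infinitely many other zeros at all but countably many times. These lie outside the $K$ discs of radius $\rho$.

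Some of the solutions have an exactly periodic density in the critically rotating frame. Of any two consecutive integers, at least one, say $n_*$, satisfies $\operatorname{dist}(n_*\lambda,\mathbb Z)\geq\delta$. For large $n_*$ the value $\Omega=1/n_*$ then obeys (\ref{nonres}), and the whole configuration recurs with period $2\pi n_*$.

Several earlier results are close to ours. Closed-form motions of vortex-antivortex arrays are known in excited Landau levels \cite{BBCE2}, which obey different resonant equations, and infinite-mass LLL dynamics near vortex lattices is studied in \cite{GST}. For a two-component LLL system with couplings of opposite sign, Thomann \cite{thomann} constructed multi-solitons from the traveling waves of \cite{ST}, and proved a superposition estimate over long but finite times for waves of equal velocity. Those multi-solitons separate linearly in time, whereas our droplets stay together and interact forever. Our classification extends that of \cite{GGT} from stationary waves to arbitrary solutions, and the comparison of polynomial degrees goes back to \cite{ABN}. The construction adapts the finite-dimensional reduction of \cite{FW}, whose link with packing problems appears in \cite{GW}. Coupling distant oscillators with commensurate frequencies is familiar from discrete breathers \cite{MA}, and offsetting small denominators by a gain of regularity within a contraction argument is used in \cite{bambusi}. The ingredients specific to the present problem are the nondegeneracy (\ref{nondeg}), the use of the cubic gain in decay, and the phase-independent repulsion (\ref{I}).

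The solutions found here are exact for the LLL equation but are not given in closed form. Like those of \cite{BBCE}, they describe (\ref{GPE}) through time-averaging, on intervals of order $1/g$. We have not addressed their stability, and the construction needs well-separated droplets with commensurate frequencies. Incommensurate frequencies would lead to small denominators inside the droplets, where the gain in decay does not help, and would presumably require KAM methods. It would also be interesting to follow these solutions to larger $\Omega$, where one expects the droplets to merge into a single condensate with several moving vortices.

\end{document}
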